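\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Large deviations of multitype Galton-Watson trees by grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dembo, M\"orters and Sheffield proved large deviation principles for the
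empirical offspring and subtree measures of a critical multitype Galton-Watson
tree conditioned on its size, and for the empirical pair measure of a
tree-indexed Markov chain. We give a short proof of these theorems under the
original hypotheses. Adding the counts of one fixed finite tree to a large
multiple of a shift-invariant measure produces exactly the expected counts of a
subcritical Galton-Watson tree. We graft independent copies of this tree together,
and obtain the lower bound from the ordinary law of large numbers. The
subexponential decay of the probability of the conditioning event is a special
case of this bound.
\end{abstract}

\maketitle

\noindent{\it Keywords:} Multitype Galton-Watson tree, tree-indexed Markov chain,
large deviation principle, empirical offspring measure, empirical subtree
measure, occupation measure, grafting.

\section{Introduction}\label{intro}

The large deviations of a finite Markov chain are described by a constraint and
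a cost. Only shift-invariant measures can arise as limits of empirical measures,
and the cost of such a limit is its relative entropy per step. Dembo, M\"orters
and Sheffield \cite{DMS05} showed that this description survives when the time
axis is replaced by a random tree with $n$ vertices. They treat the empirical
measures of edges, of families, and of entire subtrees. In the last case the
entropy is defined on trees with an infinite past, which are typed versions of
the invariant sin-trees of Aldous \cite{Al91}. Our aim is to give a simpler proof
of all three results.

The difficulty lies in the lower bound for families. A change of measure makes
a given shift-invariant measure $\nu$ typical, but the new tree is critical and
must still be conditioned to have exactly $n$ vertices. In \cite{DMS05} this is
handled in three steps. First, the conditioning event is shown to have
subexponentially small probability, by an analysis of the lattice structure of
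the possible sizes and a survival estimate for critical branching processes.
Second, $\nu$ is approximated by measures whose offspring laws have bounded
density. This must be done without losing criticality, which takes a mass
exchange argument, the derivative of a Perron-Frobenius eigenvalue and the
implicit function theorem. Third, a law of large numbers for the conditioned tree
is extracted from the upper bound. Doku-Amponsah later considered the weak
topology under a second moment assumption, using truncation \cite{DA10}, and a
local form of the principle \cite{DA17}. Both papers take the first step from
\cite{DMS05}.

None of these steps is needed if one changes measure to a \emph{subcritical}
tree. Take a large multiple of $\nu$, add the family counts of one fixed finite
tree, and normalise the sum to an offspring kernel. The resulting Galton-Watson
tree has finite expected size, and its expected family counts are exactly the sum
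we started with. Independent copies of it obey the usual law of large numbers,
and can be joined into a single tree at a fixed cost per copy. To reach the size
$n$ exactly, we use blocks of one common size $s$ and finish with one fixed tree
for each residue class modulo~$s$. The argument is the same for bounded and
unbounded offspring numbers, and it never has to determine which sizes are possible.

The ingredients have precedents. Recovering a kernel from a solution of a balance
equation is standard for occupation measures of Markov decision processes, see
e.g.~\cite{Alt99}. For probabilistic grammars, Chi and Geman \cite{CG98} and Chi
\cite{Ch99} showed that normalised counts of finite trees define an almost surely
finite, indeed subcritical, branching process, and Lemma~\ref{occupation} is a
variant of these facts. Repeating blocks of a fixed size is the method of Lanford
\cite{La73} and of Bahadur and Zabell \cite{BZ79}. Our subcritical trees play the
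part of the regeneration cycles of Ney and Nummelin \cite{NN87}, and the way they
are inserted is that of the pumping lemma \cite{BPS61}. Slightly subcritical
forests are also used in \cite{BD26}, for sampling trees of a given size. For the
upper bound, and for the passage from families to edges and to subtrees, we keep
the strategy of \cite{DMS05} and shorten the calculations.

Section~\ref{statement} recalls the three theorems and Section~\ref{proofs} proves
them. No result of \cite{DMS05} is used.

\section{Statement of the results}\label{statement}

All trees are rooted and planar. The root is called $\rho$, and $|T|$ is the
number of vertices of $T$. A \emph{typed tree} $x$ assigns to each vertex $v$ a
type $x(v)$ in a finite set $\cX$, and $x^v$ is the typed tree formed by $v$ and
its descendants. We write $X$ for a random typed tree, $T$ for the underlying
tree, and $H(\cdot\,\|\,\cdot)$ for relative entropy. As in \cite{DMS05}, limits
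in $n$ are taken along
$$S=\big\{n : \prob\{|T|=n\}>0\big\},$$
and this set is assumed to be infinite.

In the first model, $T$ is a Galton-Watson tree with offspring law $p$. Given $T$,
the type of the root has an arbitrary law, and each child of a vertex of type $a$
independently receives type $b$ with probability $Q\{b\,|\,a\}$. The
\emph{empirical pair measure} $L_X(a,b)$ is the proportion of edges that lead from
a parent of type $a$ to a child of type $b$. Let
$$I_p(z)=\sup_{\lambda\in\R}\Big\{\lambda z-\log\sum_{\ell\ge0}p(\ell)e^{\lambda\ell}\Big\}.$$

\begin{theorem}\label{pair}
Let $p$ have mean one, with $0<p(0)<1-p(1)$ and $\ell^{-1}\log p(\ell)\to-\infty$,
and let $Q$ be irreducible. Then the laws of $L_X$ given $\{|T|=n\}$ obey a large
deviation principle with speed $n$ on the probability vectors $\omega$ on
$\cX\times\cX$. The rate function is convex and good. In terms of the marginals
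$\omega_1,\omega_2$ it equals
\begin{equation}\label{Idef}
I(\omega)=H(\omega\,\|\,\omega_1\otimes Q)
+\sum_{a:\,\omega_2(a)>0}\omega_2(a)\,I_p\Big(\frac{\omega_1(a)}{\omega_2(a)}\Big)
\end{equation}
if $\omega_1\ll\omega_2$, and it is infinite otherwise.
\end{theorem}

In the second model, tree and types are generated together. Let
$\cX^*=\bigcup_{\ell\ge0}\{\ell\}\times\cX^\ell$. For
$c=(\ell,a_1,\ldots,a_\ell)$ put $N(c)=\ell$ and $m(a,c)=\#\{i:a_i=a\}$. The number
and the ordered types of the children of a vertex $v$ form an element $C(v)$ of
$\cX^*$. In a \emph{multitype Galton-Watson tree} the type of the root has an
arbitrary law $\beta$, and each vertex of type $a$ independently draws its
offspring from a law $\Q\{\cdot\,|\,a\}$ on $\cX^*$. Let
$$A(a,b)=\sum_{c}m(a,c)\,\Q\{c\,|\,b\},\qquad A^*=\sum_{j\ge1}A^j .$$
The tree is \emph{weakly irreducible} if $\cX$ splits into a nonempty set $\cX_r$
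of \emph{recurrent} types and a set $\cX_t$ of \emph{transient} types so that
\begin{itemize}
\item $A^*(a,b)>0$ for all $a\in\cX$ and $b\in\cX_r$;
\item $A^*(a,b)=0$ if $b\in\cX_t$ and $a\in\cX_r\cup\{b\}$;
\item the number of transient children of a vertex is bounded under $\Q$.
\end{itemize}
It is \emph{irreducible} if this holds with $\cX_r=\cX$, and \emph{critical} if the
largest eigenvalue of $A$ is one.

The \emph{empirical offspring measure} of a finite typed tree is
$$M_X=\frac1{|T|}\sum_{v\in T}\delta_{(X(v),C(v))}.$$
It belongs to the space $\cM(\cX\times\cX^*)$ of probability measures on
$\cX\times\cX^*$ under which $N$ has finite mean. The topology of this space is
generated by the maps $\nu\mapsto\langle f,\nu\rangle=\int f\,d\nu$, where $f$ is
bounded or of the form $f(b,c)=m(a,c)\mathbf 1_{\{b=b_0\}}$. We write $\nu_1$ for
the marginal of $\nu$ on $\cX$, and call $\nu$ \emph{shift-invariant} if
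$\nu_1(a)=\sum_{b,c}m(a,c)\nu(b,c)$ for every $a$. Let
$$J(\nu)=\begin{cases}H(\nu\,\|\,\nu_1\otimes\Q)&\text{if $\nu$ is shift-invariant,}\\
\infty&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{general}
Let the multitype Galton-Watson tree $X$ be weakly irreducible and critical, with
$\sum_c e^{\eta N(c)}\Q\{c\,|\,a\}<\infty$ for all $a\in\cX$ and $\eta>0$. Then the
laws of $M_X$ given $\{|T|=n\}$ obey a large deviation principle on
$\cM(\cX\times\cX^*)$ with speed $n$ and rate function $J$, which is convex and good.
\end{theorem}

For the third theorem, assume that under $\Q$ no vertex has more than $N_0$
children. Let $\bar\cX$ be the set of finite or infinite typed trees with this
bound. It is compact in the topology generated by the functions of finitely many
generations. The space $\cM(\bar\cX)$ of probability measures on it carries the
weak topology, and contains the \emph{empirical subtree measure}
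$$T_X=\frac1{|T|}\sum_{v\in T}\delta_{X^v}.$$
A measure $\mu\in\cM(\bar\cX)$ is \emph{shift-invariant} if $\Theta\mu=\mu$, where
\begin{equation}\label{shift}
\Theta\mu=\int\sum_{v\text{ child of }\rho}\delta_{x^v}\;\mu(dx).
\end{equation}

Let $\cX[k]$ be the set of pairs $(x,\zeta)$, where $x\in\bar\cX$ and the
\emph{centre} $\zeta$ is a vertex in generation $k$ of $x$. For $l\le k$ we map
$\cX[k]$ to $\cX[l]$ by passing to the subtree of the ancestor at distance $l$
from $\zeta$. The projective limit $\underline\cX$, with projections
$p_k:\underline\cX\to\cX[k]$, is the space of \emph{backward trees}. If $\mu$ is
shift-invariant, then
\begin{equation}\label{muk}
\mu_k=\int\sum_{v\text{ in generation }k}\delta_{(x,v)}\;\mu(dx),\qquad k\ge0,
\end{equation}
are consistent probability measures. They determine a probability measure $\mu^*$
on $\underline\cX$ with $\mu^*\circ p_k^{-1}=\mu_k$.

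Two maps $\fp_0,\fp_1:\underline\cX\to\underline\cX$ describe the past of the centre.
The map $\fp_0$ keeps the generation of $\zeta$, all earlier generations, and the
children of those vertices in the generation of $\zeta$ that lie strictly to its
left. The map $\fp_1$ keeps the children of $\zeta$ as well. Giving the centre of a
sample from $\mu^*\circ\fp_0^{-1}$ fresh offspring according to $\Q$ produces a law
$\mu^*\circ\fp_0^{-1}\otimes\Q$. Let
$$K(\mu)=\begin{cases}
H\big(\mu^*\circ\fp_1^{-1}\,\big\|\,\mu^*\circ\fp_0^{-1}\otimes\Q\big)
&\text{if $\mu$ is shift-invariant,}\\ \infty&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{process}
Let the multitype Galton-Watson tree $X$ be irreducible and critical, with bounded
offspring numbers. Then the laws of $T_X$ given $\{|T|=n\}$ obey a large deviation
principle on $\cM(\bar\cX)$ with speed $n$ and rate function $K$, which is convex
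and good.
\end{theorem}

\noindent{\bf Remarks:}

\noindent$\bullet$ These are Theorems 2.1, 2.2 and 2.3 of \cite{DMS05}, in the
numbering of its arXiv version.

\noindent$\bullet$ Our proof of the lower bound in Theorem~\ref{general} needs no
moment of $\Q$ beyond the first. In particular it shows that
$\prob\{|T|=n\}=e^{-o(n)}$ along $S$ without the second moment assumed in
\cite[Lemma~3.1]{DMS05}.

\medskip
The proofs are arranged as follows. Section~\ref{s-join} sets up the operation that
joins two trees. Sections~\ref{s-upper} and~\ref{s-lower} bound the
\emph{unconditioned} probabilities $\prob\{M_X\in\cdot\,,\,|T|=n\}$ from above and
below. The lower bound at a zero of $J$ then shows that conditioning does not
change the exponential rates, which gives Theorem~\ref{general}. From it we deduce
Theorem~\ref{pair} in Section~\ref{s-pair} and Theorem~\ref{process} in
Section~\ref{s-process}.

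\section{Proof of the large deviation principles}\label{proofs}

We use the chain rule for relative entropy and the following textbook facts.
Numbers in brackets refer to \cite{DZ98}.
\begin{itemize}
\item[(a)] The spectral radius of a nonnegative matrix is an eigenvalue with a
nonnegative eigenvector, and no other eigenvalue has a strictly positive
eigenvector.
\item[(b)] For probability measures on a countable set, $H(\theta\,\|\,\theta')$ is
the supremum of $\langle g,\theta\rangle-\log\langle e^g,\theta'\rangle$ over
bounded $g$ (Lemma 6.2.13).
\item[(c)] If exponentially tight laws satisfy the large deviation lower bound with
a lower semicontinuous rate function, then that function is good (Lemma 1.2.18).
\item[(d)] A large deviation principle with good rate function $J$ passes to the
image under a continuous map $F$, with good rate function
$\inf\{J(\nu):F(\nu)=\cdot\,\}$ (Theorem 4.2.1). It is unaffected by perturbations
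of the random variables that tend to zero uniformly (Theorem 4.2.13). It can be
restricted to, or extended from, a closed set carrying all the laws, the rate being
infinite off that set (Lemma 4.1.5).
\item[(e)] Large deviation principles with good rate functions for all projections
of a sequence of laws on a projective limit imply one for the sequence itself. Its
rate function is good, and is the supremum of the rates of the projections
(Dawson-G\"artner, Theorem 4.6.1).
\end{itemize}
Up to the end of Section~\ref{s-lower} we assume the hypotheses of
Theorem~\ref{general}.

\subsection{On counting measures and the joining of trees}\label{s-join}

For a signed measure $\sigma$ on $\cX\times\cX^*$ let
$\|\sigma\|=\sum_{a,c}(1+N(c))\,|\sigma(a,c)|$. Nonnegative measures of finite norm
satisfy
$$\|\sigma'-\sigma\|=\|\sigma'\|-\|\sigma\|+2\|(\sigma-\sigma')_+\|,$$
and the last term is small once $\sigma'$ is close to $\sigma$ on a large finite
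set. For such measures, convergence in norm therefore means pointwise convergence
together with convergence of the norms. It follows that \emph{the topology of
$\cM(\cX\times\cX^*)$ is the norm topology}: the functionals generating it are norm
continuous, and their linear span contains $\nu\mapsto\nu(a,c)$ and
$\nu\mapsto\|\nu\|$.

The \emph{counting measure} and the \emph{weight} of a finite typed tree $x$ are
$$W_x=\sum_{v}\delta_{(x(v),C(v))}=|x|\,M_x,\qquad q(x)=\prod_v\Q\{C(v)\,|\,x(v)\}.$$
We call $x$ \emph{admissible} if it is finite and $q(x)>0$, and we call it an
\emph{$o$-tree} if in addition its root has type $o$. If $\prob_o$ denotes the law
of $X$ started from type $o$, then $\prob_o\{X=x\}=q(x)$ for every $o$-tree. Define
a norm continuous linear map $D$ by
$$D\sigma(a)=\sigma_1(a)-\sum_{b,c}m(a,c)\,\sigma(b,c).$$
Shift-invariance of $\nu$ says that $D\nu=0$. Since every vertex but the root is a
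child exactly once,
\begin{equation}\label{balance}
DW_x=\delta_{x(\rho)}.
\end{equation}

\begin{lemma}\label{fork}
\begin{itemize}
\item[(i)] Admissible trees with a transient root have bounded size, and $Au=u$ for
some strictly positive probability vector $u$.
\item[(ii)] For each $o\in\cX_r$ there is an $o$-tree $t$ that contains every type
and has two vertices of type $o$, neither an ancestor of the other.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Along a line of descent from a transient vertex, all types are transient and
distinct. As the number of transient children is bounded, the first claim follows.
Also $A^{|\cX|}(\cdot,b)=0$ for $b\in\cX_t$. So the probability vector $u=Au$
provided by (a) charges some recurrent $b$, and then $u(a)\ge A^j(a,b)u(b)>0$ for
each $a$ and a suitable $j$.

(ii) Let $Z$ be the set of types $b$ for which no $b$-tree exists. A vertex with
type in $Z$ almost surely has a child with type in $Z$. Summing $u=Au$ over $Z$ gives
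$$u(Z)\ge u(Z)+\sum_{b\notin Z}\sum_{a\in Z}A(a,b)u(b),$$
so types outside $Z$ have no descendants in $Z$. Because $S$ is infinite, (i) shows
that some recurrent type lies outside $Z$. Hence $Z$ is empty, and any finite
initial part of $X$ of positive probability can be completed to an admissible tree.

Summing $u=Au$ over $\cX_r$ shows that a recurrent vertex, with type chosen in
proportion to $u$, has on average one recurrent child. With positive probability it
has none, as we see from a deepest recurrent vertex of an admissible tree. So with
positive probability it has at least two. Since a recurrent type leads to every
type, we can start from $o$ and use this branching repeatedly to obtain $|\cX|+2$
recurrent vertices, none an ancestor of another. Give each of them a descendant of
a prescribed type, and complete the tree.
\end{proof}

Given $o\in\cX_r$, fix such a tree $t$ and two such vertices. For $o$-trees $x$ and
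$y$, let $x*y$ be the $o$-tree obtained from $t$ by replacing the subtree at the
first vertex by $x$ and the subtree at the second by $y$. Then $x*y$ determines $x$
and $y$, and
\begin{equation}\label{join}
W_{x*y}=\kappa+W_x+W_y,\qquad q(x*y)=\gamma\,q(x)\,q(y),
\end{equation}
where the measure $\kappa$ and the number $\gamma>0$ are the contributions of the
vertices of $t$ outside the two subtrees.

\subsection{Proof of the upper bound in Theorem~\ref{general}}\label{s-upper}

Call $g:\cX\times\cX^*\to\R$ \emph{normalised} if $e^{g(a,c)}\Q\{c\,|\,a\}$ is again
a probability kernel. In that case
$\me\{e^{n\langle g,M_X\rangle}\mathbf 1_{\{|T|=n\}}\}$ is the probability that the
tree with this kernel has $n$ vertices. It is at most one, so
\begin{equation}\label{cheb}
\prob\big\{\langle g,M_X\rangle>\alpha,\ |T|=n\big\}\le e^{-n\alpha}.
\end{equation}
For a finite nonnegative measure $\sigma$ on $\cX\times\cX^*$, we apply (b) to each
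$a$ separately and get
\begin{equation}\label{var}
\cH(\sigma):=\sum_{a,c}\sigma(a,c)\log\frac{\sigma(a,c)}{\sigma_1(a)\Q\{c\,|\,a\}}
=\sup\big\{\langle g,\sigma\rangle: g\text{ bounded and normalised}\big\}.
\end{equation}
Thus $\cH$ is positively homogeneous, subadditive and lower semicontinuous. The
function $J$ equals $\cH$ on the closed convex set $\{D\nu=0\}$ and is infinite
elsewhere, so it is convex and lower semicontinuous.

\begin{lemma}\label{tight}
For each $\alpha\in\R$ there is a compact set $\Gamma\subset\cM(\cX\times\cX^*)$ such
that $\prob\{M_X\notin\Gamma,\,|T|=n\}\le e^{-n\alpha}$ for all $n$.
\end{lemma}

\begin{proof}
Put $\bar p(\ell)=\max_a\Q\{N=\ell\,|\,a\}$ and
$\varphi(\ell)=\min\{\ell^2,-\frac12\log\bar p(\ell)\}\ge0$. The moment assumption
gives $\varphi(\ell)/\ell\to\infty$ and
$\alpha_0:=\log\sum_\ell\bar p(\ell)^{1/2}<\infty$. As
$\sum_ce^{\varphi(N(c))}\Q\{c\,|\,a\}\le e^{\alpha_0}$ for all $a$, there is a
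normalised $g\ge\varphi(N)-\alpha_0$. By \eqref{cheb}, the bound holds for
$\Gamma=\{\nu:\langle\varphi(N),\nu\rangle\le\alpha+\alpha_0\}$. This set is closed
by Fatou's lemma. It is compact because the sets $\{N\le\ell\}$ are finite and
$\int_{\{N>\ell\}}(1+N)\,d\nu\to0$ uniformly on $\Gamma$ as $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{upper}
If $F\subset\cM(\cX\times\cX^*)$ is closed, then
$$\limsup_{n\to\infty}\frac1n\log\prob\{M_X\in F,\,|T|=n\}\le-\inf_FJ.$$
\end{lemma}

\begin{proof}
Let $\alpha<\inf_FJ$. We claim that each $\nu\in F$ has an open neighbourhood $U$
with $\prob\{M_X\in U,\,|T|=n\}\le e^{-n\alpha}$ for large $n$. If $D\nu\ne0$, this
event is empty for small $U$ and large $n$, because $DM_X=\delta_{X(\rho)}/n$ by
\eqref{balance}. If $D\nu=0$, then \eqref{var} gives a bounded normalised $g$ with
$\langle g,\nu\rangle>\alpha$, and \eqref{cheb} applies to
$U=\{\langle g,\cdot\rangle>\alpha\}$. Now cover $F\cap\Gamma$, with $\Gamma$ from
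Lemma~\ref{tight}, by finitely many such neighbourhoods, and let
$\alpha\uparrow\inf_FJ$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{general}}\label{s-lower}

Fix $\nu$ with $J(\nu)<\infty$ and a type $o\in\cX_r$, and take $t,\kappa,\gamma$ from
Section~\ref{s-join}. For $L>0$ put
$$\sigma=L\nu+W_t,\qquad R\{c\,|\,a\}=\frac{\sigma(a,c)}{\sigma_1(a)}.$$
The denominators are positive because $t$ contains every type. Let $Y$ be the
multitype Galton-Watson tree with kernel $R$ and root of type $o$.

\begin{lemma}\label{occupation}
The tree $Y$ is almost surely finite, and $\me\,W_Y=\sigma$.
\end{lemma}

\begin{proof}
Let $B(a,b)=\sum_cm(a,c)R\{c\,|\,b\}$. The expected numbers of vertices of each type
in $Y$ form the vector $h=\sum_{i\ge0}B^i\delta_o$. By shift-invariance and
\eqref{balance} we have $D\sigma=\delta_o$, that is, $\sigma_1=\delta_o+B\sigma_1$.
Iterating,
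$$\sigma_1=\sum_{i<j}B^i\delta_o+B^j\sigma_1\qquad\text{for all }j.$$
Hence $h\le\sigma_1$, and $Y$ has finite expected size. Moreover $Y=t$ with positive
probability, so $h$ is strictly positive and $\sigma_1\le\lambda h$ for some
$\lambda<\infty$. Therefore $B^j\sigma_1\le\lambda\sum_{i\ge j}B^i\delta_o\to0$. We
conclude that $h=\sigma_1$ and $\me\,W_Y(a,c)=h(a)R\{c\,|\,a\}=\sigma(a,c)$.
\end{proof}

\noindent{\bf Example:} Suppose there is one type, and $\Q$ and $\nu$ both give
mass $1/2$ to no children and to two children. Let $t$ be a root with two leaves.
Then $R$ has mean $(L+2)/(L+3)$, so $\me|Y|=L+3$, the mass of $\sigma$. Joining two
trees adds one vertex and has $\gamma=1/2$. For large $L$ both are negligible
against the expected size of $Y$.\hfill$\diamond$

\begin{lemma}\label{lower}
Let $\eps>0$. For all sufficiently large $n$ with $\prob_o\{|T|=n\}>0$,
$$\prob_o\big\{\|M_X-\nu\|\le2\eps,\ |T|=n\big\}\ge e^{-n(J(\nu)+3\eps)}.$$
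\end{lemma}

\begin{proof}
A \emph{block} of length $k$ is a sequence $\by=(y_1,\ldots,y_k)$ of $o$-trees. We put
$$W_\by=\sum_{i=1}^k(\kappa+W_{y_i}),\qquad q(\by)=\prod_{i=1}^k\gamma\,q(y_i),$$
and call the total mass $|\by|$ of $W_\by$ the size of the block. For an $o$-tree $z$
let $\by*z=y_1*(y_2*(\cdots*(y_k*z)))$. By \eqref{join}, this tree has counting
measure $W_\by+W_z$ and weight $q(\by)q(z)$.

\smallskip\noindent\emph{Step 1: blocks of a common size.}
Let $\ell$ be the total mass of $\sigma+\kappa$, and note that $\ell-L$ does not depend
on $L$. By \eqref{var} we have $\cH(\sigma)\le LJ(\nu)+\cH(W_t)$, and $\cH(W_t)<\infty$
because $t$ is admissible. So we can fix $L$ large enough that
\begin{equation}\label{chooseL}
\|\sigma+\kappa-\ell\nu\|<\eps\ell,\qquad\cH(\sigma)-\log\gamma<\ell\,(J(\nu)+\eps).
\end{equation}
Since $\cH(\sigma)$ is finite, $Y$ is almost surely an $o$-tree, and $g=\log(R/\Q)$ is
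$\sigma$-integrable with integral $\cH(\sigma)$. Let $\bY=(Y_1,\ldots,Y_k)$ consist of
independent copies of $Y$, and let $r(\by)$ be the probability that $\bY=\by$. Then
$$\log\frac{r(\bY)}{q(\bY)}=\sum_{i=1}^k\big(\langle g,W_{Y_i}\rangle-\log\gamma\big).$$
By Lemma~\ref{occupation} and the law of large numbers, almost surely as $k\to\infty$,
$$\frac{|\bY|}k\to\ell,\qquad\frac{W_\bY}k\to\sigma+\kappa,\qquad
\frac1k\log\frac{r(\bY)}{q(\bY)}\to\cH(\sigma)-\log\gamma.$$
The second limit holds in norm, because the law of large numbers applies to each
coordinate and to the norm itself. In view of \eqref{chooseL}, for large $k$ the block
$\by=\bY$ satisfies
\begin{equation}\label{good}
|\by|\le2\ell k,\qquad\big\|W_\by-|\by|\nu\big\|\le\eps|\by|,\qquad
q(\by)\ge r(\by)\,e^{-|\by|(J(\nu)+\eps)}
\end{equation}
with probability at least $1/2$. Fix such a $k$ with $4\ell k\le e^{\eps k}$. The sizes
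allowed by \eqref{good} are integers between $k$ and $2\ell k$. So for one of them, say
$s$, the set $\cB$ of blocks of length $k$ and size $s$ that satisfy \eqref{good} has
$r(\cB)\ge1/(4\ell k)\ge e^{-\eps s}$. Consequently
\begin{equation}\label{blocks}
\sum_{\by\in\cB}q(\by)\ge e^{-s(J(\nu)+2\eps)}.
\end{equation}

\smallskip\noindent\emph{Step 2: trees of size $n$.}
For each residue class modulo $s$ that contains the size of an $o$-tree, fix a
smallest $o$-tree with size in that class. If $\prob_o\{|T|=n\}>0$, then $n=js+|z|$ for
an integer $j\ge0$ and one of these finitely many trees $z$. The trees
$$x=\by^1*(\by^2*(\cdots*(\by^j*z))),\qquad\by^1,\ldots,\by^j\in\cB,$$
are distinct and have exactly $n$ vertices. For large $n$, each of them satisfies
$$\|W_x-n\nu\|\le\eps js+\big\|W_z-|z|\nu\big\|\le2\eps n,$$
and by \eqref{blocks} their total weight is at least
$q(z)e^{-js(J(\nu)+2\eps)}\ge e^{-n(J(\nu)+3\eps)}$.
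\end{proof}

By Lemma~\ref{fork}(i), for every large $n\in S$ there is a recurrent type $o$ with
$\beta(o)>0$ and $\prob_o\{|T|=n\}>0$. As there are finitely many types,
Lemma~\ref{lower} yields
\begin{equation}\label{openbound}
\liminf_{n\to\infty}\frac1n\log\prob\{M_X\in O,\,|T|=n\}\ge-\inf_OJ
\qquad\text{for every open set }O.
\end{equation}
The measure $u\otimes\Q$ is shift-invariant because $Au=u$, so $J(u\otimes\Q)=0$. Taking
for $O$ the whole space, we find that
$$\lim_{n\to\infty}\frac1n\log\prob\{|T|=n\}=0.$$
Hence the bounds of Lemma~\ref{upper} and \eqref{openbound} also hold for the laws of
$M_X$ given $\{|T|=n\}$, and these laws are exponentially tight by Lemma~\ref{tight}. By
(c) the rate function $J$ is good, and Theorem~\ref{general} is proved.

\subsection{Proof of Theorem~\ref{pair}}\label{s-pair}

Theorem~\ref{general} applies to the kernel
$$\Q\{(\ell,a_1,\ldots,a_\ell)\,|\,a\}=p(\ell)\prod_{i=1}^\ell Q\{a_i\,|\,a\},$$
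for which $A(b,a)=Q\{b\,|\,a\}$. The linear map $F(\nu)(a,b)=\sum_cm(b,c)\nu(a,c)$ is
continuous, and $F(M_X)=(1-\frac1n)L_X$ on $\{|T|=n\}$. By (d), the conditional laws of
$L_X$ obey a large deviation principle with the good rate function
$\inf\{J(\nu):F(\nu)=\omega\}$, which is convex because $J$ is. We have to show that it
equals $I(\omega)$.

If $F(\nu)=\omega$, then $D\nu=\nu_1-\omega_2$, so only measures with $\nu_1=\omega_2$
contribute. There are none unless $\omega_1\ll\omega_2$, which we now assume. The
minimisation then splits over the types $a$ with $\omega_2(a)>0$. For such a type write
$\omega(a,\cdot)/\omega_2(a)=z\phi$, where $z=\omega_1(a)/\omega_2(a)$ and $\phi$ is a
probability vector, taken to be $Q\{\cdot\,|\,a\}$ if $z=0$. We must minimise
$H(\theta\,\|\,\Q\{\cdot\,|\,a\})$ over the laws $\theta$ on $\cX^*$ with
$\sum_cm(\cdot,c)\theta(c)=z\phi$.

Let $p'$ be the law of $N$ under $\theta$. It has mean $z$, and for any $p'$ with this
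mean the law $\theta'(\ell,a_1,\ldots,a_\ell)=p'(\ell)\prod_i\phi(a_i)$ meets the
constraint. Integrating $\log(\theta/\Q)=\log(\theta/\theta')+\log(\theta'/\Q)$ against
$\theta$ gives
$$H\big(\theta\,\|\,\Q\{\cdot\,|\,a\}\big)
=H(\theta\,\|\,\theta')+H(p'\,\|\,p)+zH\big(\phi\,\|\,Q\{\cdot\,|\,a\}\big).$$
The first term vanishes for $\theta=\theta'$. The second is at least $I_p(z)$ by Jensen's
inequality. Equality is attained by an exponential tilt of $p$ if $z$ is interior to the
convex hull of the support of $p$, and by $\delta_z$ if $z$ is an endpoint; for other $z$
we have $I_p(z)=\infty$. The infimum is therefore
$I_p(z)+zH(\phi\,\|\,Q\{\cdot\,|\,a\})$. Multiplying by $\omega_2(a)$ and summing over $a$
gives \eqref{Idef}.

\subsection{Proof of Theorem~\ref{process}}\label{s-process}

Let $\pi_k$ delete all generations after the $k$-th, and let $\cX(k)=\pi_k(\bar\cX)$, a
finite set. Let $\cY(k)$ consist of those $x\in\cX(k)$ with $\Q\{C(v)\,|\,x(v)\}>0$ for
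all $v$ in generations before the $k$-th. Write $\Q_k$ for the kernel from $\cX(k)$ to
$\cX(k+1)$ that gives the vertices in generation $k$ independent offspring according to
$\Q$. For a probability measure $\lambda$ on $\cX(k+1)$, formula \eqref{shift} defines a
measure $\Theta\lambda$ on $\cX(k)$, and we put
$$K_k(\lambda)=\begin{cases}H\big(\lambda\,\|\,(\lambda\circ\pi_k^{-1})\otimes\Q_k\big)
&\text{if $\Theta\lambda=\lambda\circ\pi_k^{-1}$ and $\lambda(\cY(k+1))=1$,}\\
\infty&\text{otherwise.}\end{cases}$$
Note that every $\mu\in\cM(\bar\cX)$ satisfies
\begin{equation}\label{commute}
\Theta(\mu\circ\pi_{k+1}^{-1})=(\Theta\mu)\circ\pi_k^{-1}.
\end{equation}

\begin{lemma}\label{kstep}
For each $k\ge0$, the laws of $T_X\circ\pi_{k+1}^{-1}$ given $\{|T|=n\}$ obey a large
deviation principle with speed $n$ and convex, good rate function $K_k$.
\end{lemma}

\begin{proof}
Following \cite{DMS05}, give each vertex the label $\tilde X(v)=\pi_k(X^v)\in\cY(k)$.
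Generations $0,\ldots,j$ of $\tilde X$ and generations $0,\ldots,j+k$ of $X$ determine
each other, and distinct vertices in generation $j$ have disjoint sets of descendants.
So $\tilde X$ is a multitype Galton-Watson tree, with the same underlying tree $T$. A
vertex labelled $a$ draws $b$ from $\Q_k\{\cdot\,|\,a\}$, and its children are labelled
$b^{v_1},\ldots,b^{v_N}$, where $v_1,\ldots,v_N$ are the children of the root of $b$.

This tree is weakly irreducible, the recurrent labels being those of height exactly $k$.
Indeed, such a label has a vertex in generation $k$ whose progeny it does not constrain.
By irreducibility this progeny contains any given type, and hence any given label, with
positive probability. A label of height less than $k$ records a whole subtree, so the
labels of its children have smaller height.

The tree is also critical. The law $\prob_u=\sum_au(a)\prob_a$ on $\bar\cX$ satisfies
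$\Theta\prob_u=\prob_{Au}=\prob_u$. The vector $\tilde u=\prob_u\circ\pi_k^{-1}$ is
strictly positive on $\cY(k)$, and the mean matrix of $\tilde X$ maps it to
$\Theta(\prob_u\circ\pi_{k+1}^{-1})$, which is $\tilde u$ by \eqref{commute}. Now use (a).

Thus Theorem~\ref{general} applies to $\tilde X$. The injection
$b\mapsto(\pi_kb,(N,b^{v_1},\ldots,b^{v_N}))$ identifies the probability measures on
$\cY(k+1)$ with a closed convex subset of $\cM(\cY(k)\times\cY(k)^*)$. It turns
$T_X\circ\pi_{k+1}^{-1}$ into $M_{\tilde X}$, the equation
$\Theta\lambda=\lambda\circ\pi_k^{-1}$ into shift-invariance, and $K_k$ into the rate
function $J$ of $\tilde X$. The last part of (d) finishes the proof.
\end{proof}

The space $\cM(\bar\cX)$ is the projective limit of the spaces of probability measures on
$\cX(k)$. By (e), and since a supremum of convex functions is convex,
Theorem~\ref{process} follows from Lemma~\ref{kstep} and the next lemma.

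\begin{lemma}\label{identify}
For every $\mu\in\cM(\bar\cX)$ we have $\sup_{k\ge0}K_k(\mu\circ\pi_{k+1}^{-1})=K(\mu)$.
\end{lemma}

\begin{proof}
If $\Theta\mu\ne\mu$, then both sides are infinite by \eqref{commute}. So let $\mu$ be
shift-invariant. The pair $(x(\zeta),C(\zeta))$ has the same law under $\mu^*$ and under
every $\mu_k$, namely the law of $(x(\rho),C(\rho))$ under $\mu$. If this law charges a
pair $(a,c)$ with $\Q\{c\,|\,a\}=0$, then $K(\mu)=K_0(\mu\circ\pi_1^{-1})=\infty$.
Otherwise, by \eqref{muk}, $\mu$-almost surely no vertex shows such a pair. Each
$\mu\circ\pi_{k+1}^{-1}$ is then carried by $\cY(k+1)$, so its rate is given by the
entropy in the definition of $K_k$.

Let $\cF_k$ be the $\sigma$-field on $\underline\cX$ generated by $p_k\circ\fp_0$. These
$\sigma$-fields increase, and together they generate the $\sigma$-field $\cF_\infty$ of
$\fp_0$. For $0\le k\le\infty$ let $\theta_k$ be the conditional law of $C(\zeta)$ given
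$\cF_k$ under $\mu^*$, and put
$$h_k=\int H\big(\theta_k\,\big\|\,\Q\{\cdot\,|\,x(\zeta)\}\big)\,d\mu^*.$$
The map $\fp_1$ adds only $C(\zeta)$ to the information in $\fp_0$, so the chain rule gives
$K(\mu)=h_\infty$.

For finite $k$, list generation $k$ of $x\in\bar\cX$ from left to right as
$v_1,v_2,\ldots$, and let $E_i$ be the event that $v_i$ exists. Let $\cG_i$ be generated by
$\pi_kx$ and the offspring of those of $v_1,\ldots,v_{i-1}$ that exist. Revealing the
offspring of one vertex at a time, the chain rule gives
$$K_k(\mu\circ\pi_{k+1}^{-1})=\sum_{i\ge1}\int_{E_i}
H\big(\mu\{C(v_i)\in\cdot\,|\,\cG_i\}\,\big\|\,\Q\{\cdot\,|\,x(v_i)\}\big)\,d\mu.$$
By \eqref{muk}, the restriction of $\mu_k$ to the event $\{\zeta=v_i\}$ is a copy of the
restriction of $\mu$ to $E_i$. This event belongs to $\cF_k$, and on it $\cF_k$ corresponds
to $\cG_i$. The sum therefore equals $h_k$.

Finally, $(\theta_k)$ is a bounded martingale and converges almost surely to
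$\theta_\infty$. The type $x(\zeta)$ is $\cF_0$-measurable, and $\theta_k$ is almost surely a
probability vector on the finite support of $\Q\{\cdot\,|\,x(\zeta)\}$. On such vectors the
relative entropy is convex, continuous and bounded. So $h_k$ increases by Jensen's
inequality, and tends to $h_\infty$ by bounded convergence.
\end{proof}

\end{document}
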